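\documentclass[12pt,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PV}{\mathrm{P}\!}

\begin{document}

\title{Causality and Nonlinear Response: a Classification of Kramers-Kronig Relations along Curves in Frequency Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear susceptibilities of Ruelle's response theory and ask along which one-parameter frequency scans causality imposes a dispersion relation. The known criterion is a sufficient condition for straight lines, and it leaves out scans on which the frequencies keep opposite signs. We give a necessary and sufficient condition, valid at all orders and for arbitrary rectifiable scans. For systems with integrable Green functions, a scan carries a universal dispersion relation if and only if it contains a real algebraic curve on which all the frequencies are Herglotz functions. On these curves we obtain explicit Kramers-Kronig relations and sum rules. On any other scan, every continuous spectrum with the obvious symmetries is approximated arbitrarily well by the spectrum of an Axiom A system. In particular, the degenerate Kerr and rectification spectra obey no such relation, whatever its kernel. On the other hand, every wave-mixing process has its own Kramers-Kronig relations: through each point with nonzero frequencies there passes exactly one admissible curve that stays within the process. For difference-frequency generation this curve is a hyperbola, and the rectification coefficient is an integral of the out-of-phase response along it. The classification is the same for systems at equilibrium.
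\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How a steady state reacts to a weak forcing is a basic question of statistical mechanics. Near equilibrium it is answered order by order by the theory of Kubo \cite{Kubo}. Far from equilibrium, Ruelle \cite{Rue1,Rue2} obtained formulas of the same kind for Axiom A flows, with the Sinai-Ruelle-Bowen (SRB) measure in place of the canonical ensemble. In both cases the Green functions are causal, and this leads to Kramers-Kronig (K-K) relations and sum rules. These constraints do not depend on the model, so they can be used to test data and to recover one part of the response from the other.

At order $n$ the susceptibility depends on $n$ frequencies, whereas an experiment usually sweeps one parameter and samples it along a curve. Bassani and Scandolo \cite{BS} and Hutchings \textit{et al.} \cite{Hut} showed that K-K relations hold along the straight line $\omega_j=v_js+b_j$ when all $v_j\geq0$. Lucarini \cite{Luc08} carried this criterion over to Ruelle's theory and extended the harmonic generation sum rules of Ref.~\cite{BL} to it. He also observed that the derivation breaks down when the $v_j$ have mixed signs, as in the Kerr effect. Later work tested the relations on the Lorenz system \cite{Luc09}, developed their multi-dimensional form \cite{LC,BA}, and expressed nonlinear sum rules through equal-time averages \cite{Shi,WLO,BA}. These works integrate either along straight lines or over several frequencies at once, and the straight-line criterion is still the one in use \cite{Kou}.

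Two questions are left open. First, the failure of one contour integral does not show that a spectrum is free of other constraints. Second, a scan need not be straight.

The goal of this paper is to settle both. Our main result, Theorem~\ref{th:class}, determines all the scans along which causality imposes a dispersion relation, and the form that such a relation can take. The admissible curves are algebraic, and they form a much larger family than the lines of Refs.~\cite{BS,Hut,Luc08}. Theorem~\ref{th:KK} gives K-K relations and sum rules on them. Theorem~\ref{th:mix} shows that every wave-mixing process has such curves, and identifies them.

The tools are borrowed from several fields. The necessity proof rests on the theorem of Wermer, Stolzenberg and Alexander on polynomial hulls of curves \cite{Wer,Sto,Ale,Stout}. The argument that makes the hull algebraic follows Rudin \cite{Rud} and the theory of distinguished varieties of Agler and McCarthy \cite{AM}. Interpolation on special curves in the torus is also classical \cite{RudB}. Our test systems are a version of Wiener's filter models \cite{Wie}. Dispersion relations along hyperbolas have a precedent in pion-nucleon scattering \cite{HS}. To our knowledge, the classification for susceptibilities and the curved K-K relations and sum rules are new.

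The paper is organized as follows. Section~\ref{s2} introduces the susceptibilities and a family of solvable systems. Section~\ref{s3} derives the dispersion relations, states the classification and applies it to wave mixing. Section~\ref{s4} contains our conclusions. The classification is proved in App.~\ref{aA} and extended to equilibrium systems in App.~\ref{aB}.

\section{Nonlinear response of non-equilibrium steady states}\label{s2}

Let $\dot x=F(x)$ be a smooth flow with a mixing Axiom A attractor and SRB measure $\rho$, forced according to $\dot x=F(x)+e(t)X(x)$. Write $\Lambda=X\cdot\nabla$, and let $\Pi(\tau)$ be the unperturbed evolution of observables. The $n$th order response of a smooth real observable $\Phi$ is \cite{Rue2,Luc08}
\begin{align}
\langle\Phi\rangle^{(n)}(t)&=\int_{[0,\infty)^n}\dd\tau\,G^{(n)}_\Phi(\tau)\prod_{l=1}^n e(t-\tau_1-\dots-\tau_l),\\
G^{(n)}_\Phi(\tau)&=\int\rho(\dd x)\,\Lambda\Pi(\tau_n)\cdots\Lambda\Pi(\tau_1)\Phi(x).\label{green}
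\end{align}
We use two hypotheses.
\begin{itemize}
\item[(I)] $G^{(n)}_\Phi$ is integrable on $[0,\infty)^n$.
\item[(S)] $G^{(n)}_\Phi$ is smooth on $[0,\infty)^n$, and it decays with all its derivatives faster than any power.
\end{itemize}
They make precise the integrability and smoothness assumed in Ref.~\cite{Luc08}. As there, they are hypotheses on the system, and we do not claim that every Axiom A flow satisfies them. The classification needs only (I), and the explicit formulas use (S).

\subsection{Susceptibilities}

Let $\hat G(\Omega)=\int\dd\tau\,G^{(n)}_\Phi(\tau)e^{\ii\Omega\cdot\tau}$. The measurable susceptibility is the average over permutations
\begin{equation}\label{chi}
\chi^{(n)}_\Phi(\omega_1,\dots,\omega_n)=\frac1{n!}\sum_{\sigma}\hat G(\Omega^\sigma_1,\dots,\Omega^\sigma_n),\qquad
\Omega^\sigma_l=\omega_{\sigma(l)}+\dots+\omega_{\sigma(n)}.
\end{equation}
We set $\chi^{(0)}_\Phi=\rho(\Phi)$, and often write $\chi$ for $\chi^{(n)}_\Phi$. This function is symmetric in its arguments, and it is \textit{Hermitian}: $\chi(-\omega)=\overline{\chi(\omega)}$ for real $\omega$. Introduce
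\begin{equation}
z(\omega)=\frac{\omega-\ii}{\omega+\ii},\qquad
\lambda(\omega)=\frac1{1-\ii\omega}=\frac{1-z(\omega)}2,\qquad
W=\prod_{j=1}^n\lambda(\omega_j).
\end{equation}
The variables $z_j=z(\omega_j)$ map the upper half plane to the unit disc. They identify $(\R\cup\{\infty\})^n$ with the torus $\T^n$.

In terms of the delays $t_l=\tau_1+\dots+\tau_l$, $\chi$ is the Fourier transform of a symmetrized kernel on $[0,\infty)^n$, which is integrable under (I). Finite sums of products of the functions $t^ke^{-t}$, whose transforms are $k!\lambda^{k+1}$, are dense in $L^1$. Hence $\chi$ is a uniform limit of polynomials in $z_1,\dots,z_n$ on the closed polydisc, and it vanishes when any frequency is infinite.

\subsection{A family of solvable systems}

Take any mixing Axiom A attractor, leave it unforced, and add the variables
\begin{equation}\label{chain}
\dot y_1=-y_1+e(t),\qquad \dot y_k=-y_k+y_{k-1},\quad 2\leq k\leq k_{\max}.
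\end{equation}
The new directions are uniformly contracting, so the product with $\{y=0\}$ is again a mixing Axiom A attractor. The equations can be modified far from $y=0$ to make the phase space compact. Let $\Phi$ be a real homogeneous polynomial of degree $n$ in $y$. We call the result a \textit{model system}. Its Green function \eqref{green} is a polynomial times a decaying exponential in each $\tau_l$, so (S) holds.

\begin{lemma}\label{lem:model}
For every $N\geq1$ and every symmetric polynomial $P(z)$ with real coefficients, $W^NP$ is the susceptibility of a model system whose Green function vanishes to order at least $n(N-1)$ at $\tau=0$.
\end{lemma}
\begin{proof}
The variable $y_k$ responds linearly, with kernel $t^{k-1}e^{-t}/(k-1)!$ and transfer function $\lambda^k$. Hence the susceptibility of $y_{k_1}\cdots y_{k_n}$ is the symmetrization of $\prod_j\lambda(\omega_j)^{k_j}$. Since $z=1-2\lambda$, the function $W^NP$ is a real combination of such terms with all $k_j\geq N$.
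\end{proof}

\section{Kramers-Kronig relations along curves}\label{s3}

\subsection{Basic results}

Let $\mathcal R$ be a compact connected Riemann surface with an antiholomorphic involution whose fixed circles cut it into two halves. Let $\Sigma$ be one open half, with oriented boundary $\partial\Sigma$. The basic example is the sphere, with $\Sigma$ the upper half plane. We call a meromorphic function on $\mathcal R$ \textit{Herglotz} if it is a real constant, or if it maps $\Sigma$ into the upper half plane and $\partial\Sigma$ into $\R\cup\{\infty\}$. The nonconstant ones are known in real algebraic geometry as separating morphisms \cite{KS}.

By reflection, a nonconstant Herglotz function $h$ maps the other half into the lower half plane. Thus it takes each value in $\R\cup\{\infty\}$, and does so only on $\partial\Sigma$. Near a point of $\partial\Sigma$, choose a coordinate $u$ in which $\Sigma$ is $\mathrm{Im}\,u>0$. The sign of $\mathrm{Im}\,h$ then forces
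\begin{equation}\label{local}
h=h_0+cu+O(u^2)\quad\text{or}\quad h=-c/u+O(1),\qquad c>0.
\end{equation}
So $h$ increases along $\partial\Sigma$, and its zeros and poles are simple. A sum of Herglotz functions is Herglotz, and it is nonconstant if one of the terms is.

A \textit{causal curve} is the image $\gamma=\omega(\partial\Sigma)$ of a map $\omega=(\omega_1,\dots,\omega_n)$ whose components are Herglotz and which is one-to-one on $\mathcal R$ outside a finite set. It is the real locus of an irreducible algebraic curve, whose normalization is $\mathcal R$. On the sphere the components have the form
\begin{equation}
\omega_j(s)=v_js+b_j+\sum_k\frac{r_{jk}}{s_k-s},\qquad v_j,r_{jk}\geq0,\quad b_j,s_k\in\R.
\end{equation}
The lines of Refs.~\cite{BS,Hut,Luc08} are the case $r_{jk}=0$.

\begin{theorem}\label{th:KK}
Assume (S), and regard $\chi$ as a function on the half $\overline\Sigma$ associated with a causal curve.

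(a) $\chi$ is holomorphic in $\Sigma$ and smooth on $\overline\Sigma$.

(b) Let $Q\in\partial\Sigma$, let $J$ be the set of indices with $\omega_j(Q)=\infty$, and let $k=|J|$. As $Q$ is approached,
\begin{equation}\label{asym}
\chi^{(n)}_\Phi\prod_{j\in J}(-\ii\omega_j)\longrightarrow\frac{(n-k)!}{n!}\,\chi^{(n-k)}_{\Lambda^k\Phi}\big((\omega_j(Q))_{j\notin J}\big).
\end{equation}

(c) Let $m\geq1$, and let $\eta$ be a meromorphic differential on $\mathcal R$ without poles in $\Sigma$. Suppose that $\chi^m\eta=(r_Q/u+O(1))\,\dd u$ at each pole $Q\in\partial\Sigma$ of $\eta$. Then, with $\mathrm P$ denoting the principal value,
\begin{equation}\label{master}
\PV\int_{\partial\Sigma}\chi^m\eta=\ii\pi\sum_Q r_Q.
\end{equation}
\end{theorem}

\begin{proof}
The Laguerre functions $\ell_\nu(\tau)=\sqrt2e^{-\tau}L_\nu(2\tau)$ form an orthonormal basis of $L^2(0,\infty)$. They satisfy $|\ell_\nu|\leq\ell_\nu(0)=\sqrt2$, and their transforms are $\sqrt2\lambda(\Omega)z(\Omega)^\nu$. They are eigenfunctions, with eigenvalues $2\nu+1$, of $-\partial_\tau\tau\partial_\tau+\tau$. This operator preserves the class (S) and is symmetric on it. Hence the coefficients of $G^{(n)}_\Phi$ in the product basis decay faster than any power, and
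\begin{equation}\label{H}
\hat G(\Omega)=H\big(z(\Omega_1),\dots,z(\Omega_n)\big)\prod_{l=1}^n\lambda(\Omega_l),
\end{equation}
where $H$ is a power series converging with all its derivatives on the closed polydisc. Setting the first $k$ arguments of $H$ equal to $1$ gives the corresponding series for
\begin{equation}\label{restr}
G^{(n)}_\Phi(0,\dots,0,\tau_{k+1},\dots,\tau_n)=G^{(n-k)}_{\Lambda^k\Phi}(\tau_{k+1},\dots,\tau_n).
\end{equation}

Each partial sum $\Omega^\sigma_l$ is Herglotz. Therefore $z(\Omega_l^\sigma)$ is holomorphic near $\overline\Sigma$ and has modulus at most one on $\overline\Sigma$. Equations \eqref{chi} and \eqref{H} give (a).

For (b), write $\omega_j=-c_j/u+O(1)$ for $j\in J$. All $c_j$ are positive, so $\Omega_l^\sigma$ has a pole exactly when it contains an index of $J$. If $\sigma$ does not map $\{1,\dots,k\}$ onto $J$, at least $k+1$ factors $\lambda$ in Eq.~\eqref{H} are $O(u)$, and the term does not contribute. Otherwise the first $k$ factors, multiplied by $\prod_{j\in J}(-\ii\omega_j)$, tend to
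\[
\prod_{j\in J}c_j\Big/\prod_{l=1}^k\big(c_{\sigma(l)}+\dots+c_{\sigma(k)}\big).
\]
These numbers add up to one over the orderings of $J$, as is seen by splitting $\int_{[0,\infty)^k} e^{-c\cdot t}\dd t$ into time-ordered sectors. By Eq.~\eqref{restr}, the remaining factors add up to $(n-k)!\,\chi^{(n-k)}_{\Lambda^k\Phi}$ over the orderings of the other indices. This proves (b).

Part (c) is Cauchy's theorem on $\Sigma$ with small half discs removed around the poles.
\end{proof}

Equation \eqref{master} contains both K-K relations and sum rules. Fix a point $Q_\infty\in\partial\Sigma$ at which some frequency is infinite, so that $\chi(Q_\infty)=0$. For any other $Q\in\partial\Sigma$ there is a differential $\eta_Q$ whose only poles are simple ones at $Q$ and $Q_\infty$, with residues $1$ and $-1$. Averaging it with its reflection makes it real on $\partial\Sigma$. Then
\begin{equation}\label{KKgen}
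\mathrm{Re}\,\chi(Q)=\frac1\pi\PV\int_{\partial\Sigma}(\mathrm{Im}\,\chi)\,\eta_Q,\qquad
\mathrm{Im}\,\chi(Q)=-\frac1\pi\PV\int_{\partial\Sigma}(\mathrm{Re}\,\chi)\,\eta_Q.
\end{equation}
On the sphere with $Q_\infty=\infty$ we have $\eta_s=\dd s'/(s'-s)$, the usual kernel.

If $\mathcal R$ has positive genus, each holomorphic differential gives an additional sum rule $\int\chi^m\eta=0$. An example of genus one is
\[
\omega_1-a^2/\omega_1=\omega_2-b^2/\omega_2=s,\qquad 0<a<b,
\]
with $\Sigma=\{\mathrm{Im}\,s>0\}$ and $\eta=\dd s/[(2\omega_1-s)(2\omega_2-s)]$.

\subsection{Classification of the dispersion relations}

A \textit{scan} is a finite union $\Gamma\subset\T^n$ of rectifiable arcs, on which only finitely many points have an infinite frequency. Lengths are measured in the variables $z_j$, so unbounded frequency ranges are allowed. Data at $\omega$ also determine $\chi$ at $-\omega$ and at all permuted points. We therefore add these images and take $\Gamma$ invariant under both operations.

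A \textit{dispersion relation} on $\Gamma$ is a nonzero, permutation-invariant complex measure $\mu$ on $\Gamma\cap\R^n$ with the following property. For some $N\geq1$ the integral $\int|W|^N\dd|\mu|$ is finite, and
\begin{equation}\label{rel}
\int_\Gamma\chi\,\dd\mu=0
\end{equation}
for every Axiom A system that satisfies (I) and $\chi=O(|W|^N)$.

This definition covers the usual cases. A K-K relation takes this form when integrated against a test function. Relations between real and imaginary parts are included because $\chi$ is Hermitian. Sum rules with growing weights are included through $N$.

Our necessity proofs use Eq.~\eqref{rel} only for the systems of Lemma~\ref{lem:model}, with $N$ as large as we like. They therefore also apply to sum rules whose right side is a finite combination of derivatives of $G^{(n)}_\Phi$ at $\tau=0$, that is, of equal-time averages.

\begin{theorem}\label{th:class}
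A scan $\Gamma$ contains finitely many causal curves. Let $\Gamma_c$ be their union.

(a) $\Gamma$ carries a dispersion relation if and only if $\Gamma_c$ is not empty.

(b) Every dispersion relation is concentrated on $\Gamma_c$. On each causal curve it is the boundary value of a meromorphic differential on $\Sigma$, whose poles lie in a finite set depending only on $\Gamma$.

(c) Let $h$ be a continuous, symmetric, Hermitian function on $\Gamma$ that vanishes on $\Gamma_c$. For every $N\geq1$ and $\varepsilon>0$ there is a model system with
\begin{equation}\label{approx}
|\chi/W^N-h|\leq\varepsilon\quad\text{on }\Gamma.
\end{equation}
If $\Gamma_c$ is empty and $h$ is smooth, symmetric and Hermitian on all of $\T^n$, this can be achieved in a neighborhood of $\Gamma$, together with any finite number of derivatives.
\end{theorem}

The proof is in App.~\ref{aA}. Part (b) says that every dispersion relation comes from contour integration on causal curves. Part (c) says that without a causal curve the spectrum is arbitrary, up to an error as small as we wish. This excludes every further constraint, linear or not, that is preserved under such limits. The statement on derivatives also excludes relations with principal values or subtractions.

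Equation \eqref{local} makes the criterion easy to apply.
\begin{itemize}
\item \textit{Straight lines.} A causal curve contained in finitely many lines is one of those lines, by irreducibility. Its nonconstant frequencies all increase together. So the line $\omega_j=v_js+b_j$ carries a dispersion relation if and only if the nonzero $v_j$ have the same sign. The known sufficient condition is thus necessary, whatever kernel is tried.
\item \textit{Self-action.} If $\omega_i=-\omega_j$ on a causal curve, both are constant. A field that enters a process with both signs must be held fixed. In particular, the Kerr spectrum $\chi^{(3)}(s,s,-s)$ obeys no dispersion relation.
\item \textit{Fixed output.} The output frequency $\sum_j\omega_j$ takes all real values on a causal curve. No scan at fixed output frequency carries a relation, whatever its shape. This includes all rectification spectra.
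\item \textit{Monotonicity is not enough.} Neither $(s,s^3)$ nor $(s,\sinh s)$ carries a relation. The first violates Eq.~\eqref{local} at the origin, and the second is not algebraic.
\end{itemize}

\subsection{Wave mixing}

Fix $p\geq1$ and $q=n-p\geq0$. The process in which $p$ given frequencies are added and the other $q$ are subtracted is described by the sector
\[
E=\{\omega\in\R^n:\ \omega_1,\dots,\omega_p>0,\ \ \omega_{p+1},\dots,\omega_n<0\}
\]
and its mirror image $-E$. For $q\geq1$, no straight causal curve stays within $E\cup(-E)$. A K-K analysis along a line then needs data from a second process. Curved scans remove this need.

\begin{theorem}\label{th:mix}
The causal curves that lie in $E\cup(-E)$, apart from finitely many points, are exactly
\begin{equation}\label{hyp}
\omega(s)=\Big(v_1s,\dots,v_ps,-\frac{v_{p+1}}s,\dots,-\frac{v_n}s\Big),\qquad v_j>0.
\end{equation}
One and only one of them passes through each point of $E$.
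\end{theorem}
\begin{proof}
The curves \eqref{hyp} are causal, since $s$ and $-1/s$ are Herglotz. Conversely, on a causal curve some frequency changes sign. If the curve lies in $E\cup(-E)$, then all of them do, so none is constant. The Herglotz functions $\omega_1,\dots,\omega_p,-1/\omega_{p+1},\dots,-1/\omega_n$ have the same sign on $\partial\Sigma$. By Eq.~\eqref{local}, the sign of each changes from negative to positive exactly at its zeros, and from positive to negative exactly at its poles. So they have the same zeros and poles on $\mathcal R$, all simple, and their ratios are positive constants. This gives Eq.~\eqref{hyp}. A point of $E$ fixes the $v_j$ up to a rescaling of $s$.
\end{proof}

Assume (S) and let $f(s)=\chi^{(n)}_\Phi(\omega(s))$ on the curve \eqref{hyp}. Then $f(-s)=\overline{f(s)}$, so only $s>0$ has to be measured. Equation \eqref{asym} gives $s^pf\to\alpha$ as $s\to\infty$ and $s^{-q}f\to\beta$ as $s\to0$, where
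\begin{equation}\label{ab}
\alpha=\frac{\ii^p\,q!}{n!\,v_1\cdots v_p}\,\chi^{(q)}_{\Lambda^p\Phi}(0,\dots,0),\qquad
\beta=\frac{(-\ii)^q\,p!}{n!\,v_{p+1}\cdots v_n}\,\chi^{(p)}_{\Lambda^q\Phi}(0,\dots,0).
\end{equation}
Taking $\eta=s'^k\dd s'/(s'-s)$ with real $s\neq0$ in Eq.~\eqref{master}, we obtain for each $m\geq1$ the $mn$ K-K relations
\begin{equation}\label{KKmix}
\ii\pi s^kf(s)^m=\PV\int_{-\infty}^\infty\frac{s'^kf(s')^m}{s'-s}\,\dd s',\qquad -mq\leq k\leq mp-1.
\end{equation}
Taking $\eta=s^k\dd s$, we obtain the sum rules
\begin{equation}\label{SR}
\PV\int_{-\infty}^\infty s^kf(s)^m\,\dd s=
\begin{cases}
\ii\pi\beta^m,&k=-mq-1,\\
0,&-mq\leq k\leq mp-2,\\
-\ii\pi\alpha^m,&k=mp-1.
\end{cases}
\end{equation}
If $f$ vanishes faster at either end, Theorem~\ref{th:KK} extends the range of $k$ accordingly.

For $q=0$ and $v_j=1$ these are the harmonic generation relations of Ref.~\cite{Luc08}, with one correction. The leading coefficient need not be real, nor the decay exponent even, as the example $\Phi=y_1$, $\chi^{(1)}=(1-\ii\omega)^{-1}$ shows. In this case $\alpha$ is an equal-time average of the type found in Ref.~\cite{Shi}. For $q\geq1$ two new features appear. Negative moments vanish as well as positive ones, and the two extreme moments measure \textit{static responses of lower order}.

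The simplest new case is difference-frequency generation, with the product of the two input frequencies held at $a^2$. In terms of the output frequency $\Omega=s-a^2/s$, put
\begin{equation}
D(\Omega)=\chi^{(2)}_\Phi(\omega_+,\omega_-),\qquad\omega_\pm=\frac\Omega2\pm\sqrt{\frac{\Omega^2}4+a^2}.
\end{equation}
The hyperbola covers the $\Omega$ axis twice, and the two values of $\chi$ agree by symmetry. Equation \eqref{master} with $\eta=\dd\Omega'/(\Omega'-\Omega)$ shows that $D$ obeys the ordinary K-K relations in $\Omega$. Setting $\Omega=0$, and also using $\eta=\dd\Omega$, we find
\begin{equation}\label{DFG}
\chi^{(2)}_\Phi(a,-a)=\frac2\pi\int_0^\infty\frac{\mathrm{Im}\,D(\Omega)}{\Omega}\,\dd\Omega,\qquad
\int_0^\infty\mathrm{Re}\,D(\Omega)\,\dd\Omega=\frac\pi4\,\chi^{(1)}_{\Lambda\Phi}(0).
\end{equation}
The first formula gives the rectification coefficient from difference-frequency data alone. The second integral is independent of $a$. Both can be checked by hand for $\Phi=y_1^2$, where $D=(1+a^2-\ii\Omega)^{-1}$ and $\chi^{(1)}_{\Lambda\Phi}(0)=2$.

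At third order, the curve through a Kerr point gives
\begin{equation}\label{Kerr}
\mathrm{Re}\,\chi^{(3)}(a,a,-a)=\frac2\pi\PV\int_0^\infty\frac{s\,\mathrm{Im}\,\chi^{(3)}(s,s,-a^2/s)}{s^2-a^2}\,\dd s .
\end{equation}
Thus the Kerr spectrum is unconstrained by itself, but each of its values is determined by four-wave mixing data along one hyperbola.

\section{Summary and Conclusions}\label{s4}

We have determined, at all orders, the one-parameter frequency scans along which causality constrains a nonlinear susceptibility. They are the scans that contain a causal curve. On such a curve the real and imaginary parts determine each other, and Eq.~\eqref{master} generates the sum rules. In the absence of such a curve, Axiom A systems approximate any prescribed spectrum. The sufficient condition for straight lines is thereby replaced by a necessary and sufficient condition for all rectifiable curves.

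For applications, the main consequence is that K-K analysis is available for every wave-mixing process. The added frequencies must be scaled by a common factor and the subtracted ones by its inverse. No other tuning gives a causal curve within the process.

Some caveats apply. The relations involve the whole curve, so along a hyperbola one field must be tuned to low frequencies while another is tuned to high ones. Equation \eqref{asym} gives the tails needed for extrapolation. The negative results concern constraints valid for all systems, and particular systems or observables may obey more. The approximating systems may need many variables and may respond strongly away from the scan, so prior bounds on the response can still yield approximate constraints. Finally, we have not classified data sets of dimension two or more, which underlie sum rules such as those of Refs.~\cite{Shi,BA}.

\appendix

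\section{Proof of the classification theorem}\label{aA}

We work in the variables $z_j$. The polynomial hull $\hat K$ of a compact set $K\subset\C^n$ is the set of points at which $|P|\leq\max_K|P|$ for every polynomial $P$. We use four classical results.
\begin{itemize}
\item[(T1)] If $K$ is contained in a compact connected set of finite length, then $\hat K\setminus K$ is empty or is a purely one-dimensional analytic subset of $\C^n\setminus K$ (Ref.~\cite{Ale}; Theorem 3.1.1 of Ref.~\cite{Stout}).
\item[(T2)] If $\hat K=K$, every function holomorphic near $K$ is a uniform limit of polynomials on some neighborhood of $K$ (Oka-Weil theorem \cite{Stout}).
\item[(T3)] Every function holomorphic near $\overline\Sigma$ is a uniform limit on $\overline\Sigma$ of meromorphic functions on $\mathcal R$ whose only pole is a prescribed point of the other half (Runge's theorem \cite{Roy67}).
\item[(T4)] A measure on $\partial\Sigma$ that annihilates all functions holomorphic near $\overline\Sigma$ is the boundary value of a holomorphic differential of Hardy class $H^1$ on $\Sigma$ (F. and M. Riesz theorem \cite{Read,Roy62}).
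\end{itemize}
Joining the arcs of $\Gamma$ by segments shows that (T1) applies to every compact subset of $\Gamma$.

\begin{lemma}\label{lem:hull}
If a compact set $K\subset\Gamma$ contains no causal curve, then $\hat K=K$, and polynomials in $z$ are dense in $C(K)$.
\end{lemma}

\begin{proof}
If $\hat K=K$, then $\bar z_j=1/z_j$ is a limit of polynomials on $K$ by (T2), and the Stone-Weierstrass theorem gives the density. We therefore suppose $\hat K\neq K$ and construct a causal curve in $K$.

\textit{Step 1: a branched covering.} By (T1), $\hat K\setminus K$ has an irreducible one-dimensional component. Let $V$ be its normalization. This is a connected Riemann surface on which the $z_j$ are holomorphic, bounded by one, and not all constant. In particular $V$ is not compact. The component is closed in $\C^n\setminus K$, so along any sequence leaving all compact subsets of $V$, the point $z$ accumulates only on $K\subset\T^n$. Hence a constant coordinate has modulus one. A nonconstant coordinate maps $V$ properly onto the open disc, so it is a finite branched covering. Say that $z_1$ is nonconstant, of degree $d$.

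\textit{Step 2: the curve is algebraic.} Fix $j$. Let $S_0=1,S_1(\zeta),\dots,S_d(\zeta)$ be the elementary symmetric functions of the $d$ values of $z_j$ on the fiber $z_1=\zeta$. They are bounded and holomorphic in the disc. As $|\zeta|\to1$, the moduli of these $d$ values tend uniformly to one. Therefore
\[
|S_d|\to1,\qquad S_l-S_d\overline{S_{d-l}}\to0 .
\]
The first limit makes $S_d$ a finite Blaschke product, so $S_d=A/B$ with polynomials $A$ and $B$, and $B\neq0$ on the closed disc. The second gives $BS_l=A\overline{S_{d-l}}$ almost everywhere on the circle. The left side has no Fourier modes of negative index, and the right side has none above $\deg A$. So $BS_l$ is a polynomial and $S_l$ is rational.

Thus each $z_j$ is algebraic over $\C(z_1)$, and $z(V)$ lies in an irreducible algebraic curve $Z$. Let $\mathcal R$ be its compact normalization. The map $z$ lifts to a nonconstant holomorphic map $V\to\mathcal R$. Its image $\Sigma$ is open, connected and contained in $\{|z_1|<1\}$. If points of $\Sigma$ converge to a point outside $\Sigma$, their preimages leave all compact subsets of $V$. Hence $z(\partial\Sigma)\subset K$, and $\Sigma$ is a connected component of $\{|z_1|<1\}$. Near each boundary point $\Sigma$ is a union of sectors, so $\partial\Sigma$ has no isolated points. It is not empty, because $\Sigma\neq\mathcal R$.

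\textit{Step 3: $\Sigma$ is a half of $\mathcal R$.} The curve $Z$ has infinitely many points in $\T^n$. It therefore coincides with its image under $z_j\mapsto1/\bar z_j$. This reflection lifts to an antiholomorphic involution $\iota$ of $\mathcal R$. Since $z$ is one-to-one outside a finite set, $\iota$ fixes all but finitely many points of $\partial\Sigma$, and then all of them by continuity. The sets $\Sigma$ and $\iota\Sigma\subset\{|z_1|>1\}$ are disjoint and contain no fixed points.

Near a point of $\partial\Sigma$, choose a coordinate in which $\iota$ is complex conjugation. Then $\partial\Sigma$ lies on the real diameter, so $\Sigma$ contains one half disc and $\iota\Sigma$ contains the other. Consequently $\Sigma\cup\partial\Sigma\cup\iota\Sigma$ is open and closed, and equals $\mathcal R$.

No $z_j$ is identically $1$, because $\Gamma$ has only finitely many points with an infinite frequency. The functions $\omega_j=\ii(1+z_j)/(1-z_j)$ are therefore Herglotz, and $\omega(\partial\Sigma)$ is a causal curve in $K$.
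\end{proof}

Every causal curve has length at least $2\pi$, since one of its coordinates covers the circle. Two distinct causal curves lie on distinct irreducible algebraic curves, so they share finitely many points. As $\Gamma$ has finite length, it contains finitely many causal curves. Let $Z\subset\C^n$ now denote the union of the corresponding algebraic curves. A nonconstant coordinate has modulus one only on $\partial\Sigma$, so $Z\cap\T^n=\Gamma_c$.

\begin{lemma}\label{lem:meas}
A finite measure $\nu$ on $\Gamma$ that annihilates all polynomials in $z$ has no atoms and is concentrated on $\Gamma_c$.
\end{lemma}

\begin{proof}
For $\zeta\in\T^n$, the polynomials $\prod_j[(1+\bar\zeta_jz_j)/2]^m$ converge boundedly on $\T^n$ to the indicator of $\zeta$ as $m\to\infty$. Hence $\nu$ has no atoms.

Let $K$ be the closure of $\Gamma\setminus\Gamma_c$. For each arc $I$ of $\Gamma$, the set $\overline{I\setminus\Gamma_c}\cap\Gamma_c$ is the boundary in $I$ of a relatively open set. It is therefore closed and contains no nondegenerate arc. Finitely many such sets cannot cover a causal curve, since one of them would contain a piece of it. So $K$ contains no causal curve.

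If a polynomial $P$ vanishes on $Z$, the measure $P\nu$ is concentrated on $K$ and annihilates all polynomials. By Lemma~\ref{lem:hull} it is zero. Finitely many such polynomials have $Z$ as their common zero set, so $\nu$ is concentrated on $Z\cap\T^n=\Gamma_c$.
\end{proof}

\textit{Proof of Theorem~\ref{th:class}(c).} By Lemma~\ref{lem:meas}, every measure that annihilates the polynomials also annihilates $h$. The Hahn-Banach theorem gives a polynomial $P$ with $|P-h|\leq\varepsilon$ on $\Gamma$. Average $P$ over permutations and over $P(z)\mapsto\overline{P(\bar z)}$. Since $z(-\omega)=\overline{z(\omega)}$ for real $\omega$, the symmetries of $h$ and $\Gamma$ ensure that the error does not increase. The new polynomial is real and symmetric, and Lemma~\ref{lem:model} gives Eq.~\eqref{approx}.

If $\Gamma_c$ is empty and $h$ is smooth, first approximate $h$ in $C^r(\T^n)$ by a Laurent polynomial. The latter is holomorphic near $\Gamma=\hat\Gamma$. By (T2) and Cauchy's estimates, polynomials approximate it near $\Gamma$ with $r$ derivatives. Then average as before.

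\textit{Proof of Theorem~\ref{th:class}(b).} Let $\mu$ be a dispersion relation and put $\nu=W^N\mu$, a nonzero finite measure. By Lemma~\ref{lem:model}, $\nu$ annihilates the real symmetric polynomials. By linearity and permutation invariance it annihilates all polynomials. Lemma~\ref{lem:meas} shows that it is concentrated on $\Gamma_c$. Having no atoms, it lifts uniquely to the disjoint union of the boundaries $\partial\Sigma_a$ of the individual causal curves.

Let $\mathcal O$ be the ring of regular functions on the normalization of the affine curve $Z$. It consists of the collections of meromorphic functions on the surfaces $\mathcal R_a$ with poles only where some $z_j$ is infinite. Each $\mathcal R_a$ has such points, and they lie outside $\overline\Sigma_a$. The ring $\mathcal O$ is a finitely generated module over the polynomials restricted to $Z$, and its generators are quotients of such polynomials. A common denominator gives a polynomial $\kappa$, not identically zero on any component of $Z$, such that every element of $\kappa\mathcal O$ is the restriction of a polynomial.

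Hence $\kappa\nu$ annihilates $\mathcal O$. Apply this to elements that vanish on all components but one. By (T3) and (T4), the restriction of $\kappa\nu$ to $\partial\Sigma_a$ is the boundary value of a holomorphic differential $\eta_a$. Thus $\mu=\eta_a/(\kappa W^N)$ on $\partial\Sigma_a$. Since $W$ has no zeros in $\Sigma_a$, the poles are among the finitely many zeros of $\kappa$, which depends only on $\Gamma$.

\textit{Proof of Theorem~\ref{th:class}(a).} Necessity follows from (b). Conversely, suppose that $\Gamma$ contains a causal curve. The output frequency $s=\sum_j\omega_j$ is a nonconstant Herglotz function, so $\eta=\dd s/(s+\ii)^2$ is holomorphic on $\overline\Sigma$. By Cauchy's theorem $\int_{\partial\Sigma}P\eta=0$ for every polynomial $P(z)$. The same then holds for every susceptibility that satisfies (I).

Transfer $\eta$ to $\Gamma$ and average it over permutations. Since $s$ is a symmetric function and $\dd s>0$ on $\partial\Sigma$, the result is $(s+\ii)^{-2}$ times a nonzero positive measure. It is therefore a dispersion relation. \qed

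\section{Systems at equilibrium}\label{aB}

The sufficiency proofs use only the analytic properties of the Green function, so they apply equally to Kubo's theory. We show here that detailed balance creates no further relations for general observables. Consider
\begin{equation}
\dd\xi_l=\big(-\theta_l\xi_l+e(t)\big)\dd t+\sqrt{2T}\,\dd B_l,
\end{equation}
with distinct rates $\theta_l>0$ and independent Brownian motions $B_l$. This is overdamped motion at temperature $T$ in the potential $\sum_l(\theta_l\xi_l^2/2-e\xi_l)$. For $e=0$ it is reversible with respect to the canonical measure.

By partial fractions, there is a real linear combination $y_k$ of $\xi_1,\dots,\xi_k$ with transfer function $\prod_{l\leq k}(\theta_l-\ii\omega)^{-1}$. The ratio of this function to $\lambda(\omega)^k$ tends to one, uniformly on $\R$, as all $\theta_l\to1$.

The fluctuations of $y$ about its mean $\bar y$ are Gaussian and do not depend on $e$. For a homogeneous polynomial $\Phi$ of degree $n$, the average of $\Phi(y)$ is therefore $\Phi(\bar y)$ plus terms of lower degree in $\bar y$. These terms do not contribute to the $n$th order response. Hence every spectrum $W^NP$ of Lemma~\ref{lem:model} is approximated by equilibrium spectra, with an error at most $\varepsilon|W|^N$ on all of $\R^n$. It follows that Theorem~\ref{th:class}(a), (b) and Eq.~\eqref{approx} remain true with these equilibrium systems in place of the Axiom A ones.

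\begin{thebibliography}{99}
\bibitem{Kubo} R. Kubo, J. Phys. Soc. Jpn. \textbf{12}, 570 (1957).
\bibitem{Rue1} D. Ruelle, Phys. Lett. A \textbf{245}, 220 (1998).
\bibitem{Rue2} D. Ruelle, Nonlinearity \textbf{11}, 5 (1998).
\bibitem{BS} F. Bassani and S. Scandolo, Phys. Rev. B \textbf{44}, 8446 (1991).
\bibitem{Hut} D. C. Hutchings, M. Sheik-Bahae, D. J. Hagan, and E. W. Van Stryland, Opt. Quantum Electron. \textbf{24}, 1 (1992).
\bibitem{Luc08} V. Lucarini, J. Stat. Phys. \textbf{131}, 543 (2008); arXiv:0710.0958.
\bibitem{BL} F. Bassani and V. Lucarini, Eur. Phys. J. B \textbf{17}, 567 (2000).
\bibitem{Luc09} V. Lucarini, J. Stat. Phys. \textbf{134}, 381 (2009).
\bibitem{LC} V. Lucarini and M. Colangeli, J. Stat. Mech. P05013 (2012); arXiv:1202.1073.
\bibitem{BA} B. Bradlyn and P. Abbamonte, \textit{Spectral density and sum rules for second-order response functions}, arXiv:2404.16144.
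\bibitem{Shi} A. Shimizu, \textit{Universal properties of nonlinear response functions of nonequilibrium steady states}, arXiv:1007.4376.
\bibitem{WLO} H. Watanabe, Y. Liu, and M. Oshikawa, \textit{On the general properties of non-linear optical conductivities}, arXiv:2004.04561.
\bibitem{Kou} T. T. Koutserimpas, H. Li, O. D. Miller, and F. Monticone, Opt. Mater. Express \textbf{15}, 413 (2025).
\bibitem{Wer} J. Wermer, Ann. Math. \textbf{68}, 550 (1958).
\bibitem{Sto} G. Stolzenberg, Acta Math. \textbf{115}, 185 (1966).
\bibitem{Ale} H. Alexander, Amer. J. Math. \textbf{93}, 65 (1971).
\bibitem{Stout} E. L. Stout, \textit{Polynomial Convexity} (Birkh\"auser, Boston, 2007).
\bibitem{Rud} W. Rudin, Trans. Amer. Math. Soc. \textbf{140}, 423 (1969).
\bibitem{AM} J. Agler and J. E. McCarthy, Acta Math. \textbf{194}, 133 (2005).
\bibitem{RudB} W. Rudin, \textit{Function Theory in Polydiscs} (Benjamin, New York, 1969), Chap. 6.
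\bibitem{Wie} N. Wiener, \textit{Nonlinear Problems in Random Theory} (MIT Press, Cambridge, 1958).
\bibitem{HS} G. E. Hite and F. Steiner, Nuovo Cimento A \textbf{18}, 237 (1973).
\bibitem{KS} M. Kummer and K. Shaw, \textit{The separating semigroup of a real curve}, arXiv:1707.08227.
\bibitem{Roy67} H. L. Royden, J. Analyse Math. \textbf{18}, 295 (1967).
\bibitem{Read} A. H. Read, Acta Math. \textbf{100}, 1 (1958).
\bibitem{Roy62} H. L. Royden, Math. Z. \textbf{78}, 1 (1962).
\end{thebibliography}

\end{document}
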